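\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bn}{\mathbf n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lu}{\underline u}
\newcommand{\ou}{\overline u}

\begin{document}

\title[Brownian motion with random reflection]{Brownian motion with random reflection in unbounded domains: from Bessel to Sinai behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brownian particle in the domain $|y|\le x^\beta$ of $\R^{1+d}$ is reflected in a direction that is normal only on average: on each of a family of boundary patches, the direction is tilted along the axis by an independent symmetric amount. For patches of unit size we prove a phase transition at $\beta=1/(d+1)$, in every dimension and for bounded tilts of any strength. Above this value the particle has a quenched Bessel scaling limit. Below it, the distance reached by time $t$ is of order $(\log t)^{2/(1-(d+1)\beta)}$. For patches and tilts whose sizes are powers of $x$, we give the complete classification into transience, null recurrence and stability, including all critical cases.

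The process is not reversible, and the disorder is neither small nor stationary. The main step determines the variance of an effective one-dimensional potential, uniformly in the number of patches on a cross-section. It combines a time-reversal duality with a renormalization argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Whether a reflected Brownian motion escapes along a horn is decided by a very weak force. Let $d\ge1$, $\beta<1$, and
\[
\cD:=\{(x,y)\in\R_+\times\R^d:|y|\le b(x)\},\qquad b(x)=x^\beta\ \text{ for }x\ge1 .
\]
The axial component of the normal to $\partial\cD$ is about $b'(x)$, which tends to zero. Bre\v sar, Mijatovi\'c and Wade~\cite{BMW}, extending work of Pinsky~\cite{Pin}, showed that a force of this size produces three phases. For an explicit $\beta_c>0$, the process is transient if $\beta>\beta_c$, null recurrent if $|\beta|<\beta_c$, and positive recurrent if $\beta<-\beta_c$. Their hypotheses fix the axial component of the reflection, at every boundary point, to within $o(b'(x))$.

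This paper determines what remains of that picture when the reflection is correct only on average. The errors are random, frozen in time, and may be of order one. We find a sharp dichotomy. On one side of an explicit threshold, all three phases survive. On the other, transience and stability both disappear, and the motion becomes logarithmically slow.

Let $\bn$ be the inward unit normal of $\partial\cD$, and $\mathbf t$ the unit tangent to the meridians, pointing towards larger $x$. We study the solution $Z=(X,Y)$ of
\begin{equation}\label{sde}
Z_t=z+B_t+\int_0^t\bigl(\bn+(\xi_0+\xi)\mathbf t\bigr)(Z_v)\ud L_v,\qquad \xi=\sum_i\zeta_i\psi_i ,
\end{equation}
where $B$ is standard Brownian motion in $\R^{1+d}$ and $L$ is the boundary local time. The $\psi_i$ are non-negative bumps, called \emph{patches}. Near abscissa $x$ their diameter and spacing are of order $x^\gamma$, where $\gamma\le\beta$. The $\zeta_i$ are independent, symmetric and of size $x^{-\nu}$, where $\nu\ge0$. The deterministic tilt is $\xi_0=\kappa b'(x)$ for large $x$, where $\kappa>-1$, and we take $\kappa=0$ when $\nu=0$. The precise assumptions are (D), (P) and (R) in Section~\ref{s:ass}.

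We write $\bP$ for the law of the environment $(\zeta_i)$, and $\P_z$ for the law of $Z$ in a fixed environment.

\subsection{The main results}
Two numbers govern the process:
\begin{equation}\label{chi}
\beta_c:=\frac1{d(1+\kappa)},\qquad \chi:=1-\beta-d(\beta-\gamma)-2\nu .
\end{equation}
The first is the critical value of~\cite{BMW} for the model with $\xi=0$. The second measures the disorder.

We call $Z$ \emph{transient} if $X_t\to\infty$ a.s., and \emph{recurrent} if, for all large $r$, the time to reach $\{x\le r\}$ is a.s.\ finite from every starting point. A recurrent process is \emph{positive recurrent} if these times have finite mean, and \emph{null recurrent} otherwise.

\begin{thm}\label{t:class}
Assume \textup{(D)}, \textup{(P)}, \textup{(R)}. For $\bP$-a.e.\ environment, $Z$ does not explode, and the following hold.
\begin{itemize}
\item[(a)] If $\chi\le0$, then $Z$ is transient for $\beta>\beta_c$, null recurrent for $|\beta|\le\beta_c$, and positive recurrent for $\beta<-\beta_c$.
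\item[(b)] If $\chi>0$, then $Z$ is null recurrent, whatever the values of $\beta$ and $\beta_c$.
\end{itemize}
\end{thm}

The next two theorems describe the motion on the two sides of $\chi=0$. Put $\overline X_t:=\max_{v\le t}X_v$.

\begin{thm}\label{t:sinai}
Assume \textup{(D)}, \textup{(P)}, \textup{(R)} and $\chi>0$, and let $z\in\cD$. For $\bP$-a.e.\ environment,
\[
\lim_{t\to\infty}\frac{\log\overline X_t}{\log\log t}=\frac2\chi,\qquad\P_z\text{-a.s.}
\]
Moreover, $\overline X_t/(\log t)^{2/\chi}$ and its reciprocal are tight as $t\to\infty$ under the joint law of the environment and the process.
\end{thm}

\begin{thm}\label{t:bessel}
Assume \textup{(D)}, \textup{(P)}, \textup{(R)} and $\chi<0$. For $\bP$-a.e.\ environment the following hold.
\begin{itemize}
\item[(a)] If $\beta>-\beta_c$, then under each $\P_z$ the process $(\lambda^{-1/2}X_{\lambda t})_{t\ge0}$ converges weakly, as $\lambda\to\infty$, to the Bessel process of dimension $1+\beta/\beta_c$ started at $0$.
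\item[(b)] If $\beta<-\beta_c$, then the invariant distribution $\pi$ satisfies
\[
c\,r^{1+\beta/\beta_c}\le\pi(x\ge r)\le C\,r^{1+\beta/\beta_c},\qquad r\ge1,
\]
with positive constants depending on the environment.
\end{itemize}
\end{thm}

\subsection{Discussion of the main results}

\subsubsection{Disorder of order one}
The basic example has unit patches and tilts of any fixed size: $\gamma=\nu=\kappa=0$ and $0\le\beta<1$. Then $\chi=1-(d+1)\beta$. For $\beta<1/(d+1)$ the process is logarithmically slow, and $\beta=0$ gives Sinai's scale $(\log t)^2$. For $\beta>1/(d+1)$ the scaling limit is the Bessel process of dimension $1+d\beta$. Neither its dimension nor its diffusivity depends on the disorder, although the random tilt is pointwise far larger than the geometric force that sets this dimension.

\subsubsection{Asymptotically normal reflection}
If $\nu>0$, the angle between the reflection and the normal tends to zero, and $\beta_c$ can take any positive value. Suppose that the patches are as large as the cross-section, so that $\gamma=\beta$. Then the three phases survive precisely when $\nu\ge(1-\beta)/2$. For $\beta\neq0$, random errors are therefore tolerated up to size $|b'(x)|^{1/2}$. Smaller patches allow larger errors.

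\subsubsection{Structure of the proofs}
After straightening $\cD$ into a cylinder (Section~\ref{s:prelim}), we define a potential through crossing probabilities (Section~\ref{s:pot}). It depends non-linearly on the $\zeta_i$. Time reversal shows that it is an odd function of them up to a bounded error (Section~\ref{s:dual}). The same symmetry drives a renormalization, which shows that the tilt averages out above the scale of a patch (Section~\ref{s:hom}). This gives upper and lower bounds on the influence of each patch, and so the order of the variance of the potential (Section~\ref{s:fluct}). Lyapunov functions then restore the geometry (Section~\ref{s:proofs}).

The variance estimate, Proposition~\ref{p:var}, also covers a straight tube of radius $R$ with unit patches. It shows that the potential first fluctuates by a large constant over lengths of order $R^{d+1}$.

\subsection{A heuristic}
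Cut $\cD$ into blocks that are as long as they are wide. A block near $x$ carries about $x^{d(\beta-\gamma)}$ patches. If the particle sampled these evenly, it would feel an average tilt of size $x^{-\nu-d(\beta-\gamma)/2}$, and this would be its bias in crossing the block. There are about $x^{1-\beta}$ blocks between $x$ and $2x$, so the sum of their biases would have variance $x^\chi$. Barriers of height $x^{\chi/2}$ take time $\exp(x^{\chi/2})$ to cross. This is a relevance criterion of the type introduced by Harris~\cite{Har}.

The particle does not sample the patches evenly. It collects where opposite tilts face each other, and its occupation measure is correlated with the tilt at order one. The proofs must show that this creates no systematic bias and does not change the order of the variance.

\subsection{Related literature}
Deterministic reflection fields in $\cD$ are treated in~\cite{Pin,BMW} when they are normal or asymptotically normal, and in~\cite{MMW,MSW,MV} when they are asymptotically oblique. The covariance in~\cite{BMW} is more general than ours. For $d=1$, oblique reflection can be analysed by conformal mapping~\cite{HLS}. That tool is unavailable for $d\ge2$, since $\xi$ is not rotationally symmetric.

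Logarithmic slowing in a random environment was discovered by Sinai~\cite{Sin}, and Menshikov and Wade~\cite{MW} studied decaying perturbations of his walk. Bolthausen and Goldsheid~\cite{BG1,BG2} constructed a potential, and proved Sinai behaviour, on strips of fixed width. Section~\ref{s:pot} is a continuous analogue of their construction. Our problem needs the dependence on the width, because the number of patches on a cross-section may tend to infinity.

Reflected diffusions in random media have been homogenized in the symmetric case~\cite{Rho,CCK}. Feldman, Kim and Souganidis~\cite{FKS} treat random Neumann data for non-divergence equations, and point to the lack of an Alexandrov--Bakelman--Pucci estimate on the boundary. Here the reflection direction itself is random.

Several of our tools have precedents. The duality is of Siegmund's type~\cite{Sie}; see~\cite{AS,GT} for versions with a stationary driving process. Section~\ref{s:hom} adapts an idea of Blondel, Hil\'ario and Teixeira~\cite{BHT}, namely that frequent slow boxes improve an upper bound on the speed. Variance bounds through single-site influences, and random minimal scales, are familiar from quantitative homogenization~\cite{GO,ArS}. Section~\ref{s:proofs} uses Lamperti's method~\cite{Lam}.

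\section{Modelling assumptions and preliminary results}\label{s:prelim}

\subsection{Modelling assumptions}\label{s:ass}
Fix $\gamma\le\beta<1$, $\nu\ge0$, $\kappa>-1$ and $K\ge1$, with $\kappa=0$ if $\nu=0$.
\begin{description}
\item[(D)] The function $b$ is continuous, $b(0)=0$, $b$ is smooth and positive on $(0,\infty)$, $b(x)=x^\beta$ for $x\ge1$, and $\partial\cD$ is smooth. The tilt $\xi_0$ is a smooth function of $x$, equal to $0$ for $x\le1$ and to $\kappa b'(x)$ for $x\ge2$.
\item[(P)] There are points $z_i=(x_i,y_i)\in\partial\cD$ with $x_i\ge2$ and $|z_i-z_j|\ge x_i^\gamma/K$ for $j\ne i$. Every $(x,y)\in\partial\cD$ with $x\ge2$ is within $Kx^\gamma$ of one of them. The function $\psi_i:\partial\cD\to[0,1]$ is smooth, $\psi_i(z_i)=1$ and $|\nabla\psi_i|\le Kx_i^{-\gamma}$. It vanishes where $x\le1$ or $|z-z_i|\ge Kx_i^\gamma$.
\item[(R)] The $\zeta_i$ are independent and symmetric, with $|\zeta_i|\le Kx_i^{-\nu}$ and $\bE\zeta_i^2\ge x_i^{-2\nu}/K$.
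\end{description}
The patches have bounded overlap, so $\xi$ is smooth and bounded. By~\cite{LS} and localization, \eqref{sde} has a unique solution up to a possible explosion time.

Constants $c,C\in(0,\infty)$ depend only on the parameters above unless we say otherwise, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Straightening the domain}
Let $\B$ be the closed unit ball of $\R^d$, and $\cC:=\R\times\B$. Points of $\cC$ are written $z=(s,y)$, and $e_s$ is the axial unit vector. We set
\[
\omega(z):=(1-|y|^2)/2,
\]
which is comparable to the distance from $z$ to $\partial\cC$.

Put $\alpha:=\arctan b'$ and $s(x):=\int_1^x(b\cos\alpha)^{-1}$, and regard $x$, $b$, $\alpha$ as functions of $s$. Then
\[
s\sim\frac{x^{1-\beta}}{1-\beta},\qquad\frac{\mathrm dx}{\mathrm ds}=b\cos\alpha,\qquad\frac{\mathrm d}{\mathrm ds}\log b=\sin\alpha,\qquad\alpha=O(s^{-1}),\qquad\alpha',\alpha''=O(s^{-2}).
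\]
Define $\Phi(s,y):=\bigl(x+b\,\omega\sin\alpha,\ b\,(1+\omega(1-\cos\alpha))\,y\bigr)$.

\begin{lem}\label{l:straight}
For large $s_0$, $\Phi$ maps $\cC\cap\{s\ge s_0\}$ diffeomorphically onto a neighbourhood of infinity in $\cD$. In these coordinates the generator of $Z$ is $\frac12b^{-2}\cL$, where
\[
\cL=\Delta+(d-1)\alpha\,\partial_s+\mathcal R,\qquad|\mathcal Rf|\le Cs^{-2}\bigl(\omega|D^2f|+|\nabla f|\bigr),
\]
and the reflection is in the direction $\bn+(\xi_0+\xi)e_s$.
\end{lem}

\begin{proof}
On each slab of unit length, $\Phi$ is, after division by $b$, a $C^1$-small perturbation of $(s,y)\mapsto(x,by)$. The two maps agree on $\partial\cC$. This gives the first claim.

Up to errors that are $O(s^{-2})$ in $C^1$, we have $b^{-1}\partial_s\Phi=(1,\alpha y)$ and $b^{-1}\partial_{y_j}\Phi=(-\alpha y_j,e_j)$. So the Euclidean metric pulls back to $b^2\mathsf g$ with $\mathsf g=I+O(s^{-2})$ in $C^1$. On $\partial\cC$, the map $b^{-1}D\Phi$ sends $e_s$ to $(\cos\alpha,y\sin\alpha)=\mathbf t$, sends $(0,y)$ to $(-\sin\alpha,y\cos\alpha)=-\bn$, and fixes the angular directions. Hence $\mathsf g=I$ there, and $|\mathsf g-I|\le Cs^{-2}\omega$. Finally, the Laplacian of $b^2\mathsf g$ is $b^{-2}(\Delta_{\mathsf g}+(d-1)\mathsf g^{ij}\partial_i(\log b)\partial_j)$.
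\end{proof}

The \emph{straightened process} is the time change of $Z$ with generator $\frac12\cL$ and reflection vector $\bn+(\xi_0+\xi)e_s$. We compare it with a simpler process on all of $\cC$. A \emph{tilt} is a smooth function $\xi$ on $\partial\cC$ bounded by a fixed large constant $K'$. The \emph{cylinder process} with tilt $\xi$ is $Z=(S,Y)$, where
\begin{equation}\label{cyl}
S_t=s+W_t+A_t,\qquad A_t:=\int_0^t\xi(Z_v)\ud L_v .
\end{equation}
Here $Y$ is normally reflected Brownian motion in $\B$ with local time $L$, and $W$ is an independent real Brownian motion. We put $Z^0:=(s+W,Y)$, so that $Z=Z^0+Ae_s$.

We regard the random field $\xi$ as a tilt by discarding the finitely many patches that are not contained in $\{s>s_0\}$. Fix an integer $k_0$ well beyond these. Near $s=k$, the patches have diameter and spacing of order $h_k$ and gradients at most $C/h_k$, and the $\zeta_i$ have size $a_k$, where
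\[
h_k:=k^{-(\beta-\gamma)/(1-\beta)},\qquad a_k:=k^{-\nu/(1-\beta)} .
\]
Fix an integer $n_1$ larger than the axial length of every patch. We also write $b_k:=b(x(k))\asymp k^{\beta/(1-\beta)}$.

\subsection{Local estimates}
Balls $B(z,r)$ are intersected with the state space. A \emph{boundary ball} is one centred on $\partial\cC$. A function is \emph{harmonic} if it is annihilated by the generator and, on the boundary, by the derivative in the direction of reflection. Exit probabilities are harmonic, and smooth up to the reflecting boundary.

We use three known estimates~\cite{Lie87,Lie13}. Let $\cL$ be a uniformly elliptic non-divergence operator with bounded coefficients in a smooth domain. Let $u$ satisfy the homogeneous boundary condition for a bounded, uniformly oblique vector field.
\begin{description}
\item[(H1)] If $u\ge0$ is harmonic in $B(z,2r)$, $r\le1$, then $\sup_{B(z,r)}u\le C\inf_{B(z,r)}u$.
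\item[(H2)] For some $\theta\in(0,1)$, the $C^\theta$ seminorm of $u$ on $B(z,\frac12)$ is at most $CM$, where $M$ is the sum of the oscillation of $u$ and the supremum of $|\cL u|$ on $B(z,1)$.
\item[(H3)] If $\cL=\Delta$ and the vector field is bounded in $C^\epsilon$, $0<\epsilon<1$, then $\|\nabla u\|_{C^\epsilon(B(z,1/2))}\le CM$.
\end{description}
The constants in (H1) and (H2) do not depend on the regularity of the vector field. If $\cL=\Delta$ and $\Delta u$ is constant, then (H2) and interior estimates give
\begin{equation}\label{grad}
|\nabla u|+\omega|D^2u|\le CM\omega^{\theta-1}\quad\text{on }B(z,\tfrac14).
\end{equation}

Let $\Gamma_s:=\{s\}\times\B$, and let $T_s$ be its hitting time. A \emph{visit} to the integer level $k$ starts on $\Gamma_k$ and lasts until $\Gamma_{k-1}\cup\Gamma_{k+1}$ is hit, when the next visit starts. Away from $\partial\cC$ our processes are uniformly elliptic diffusions with bounded drift. They therefore follow any given interior path, within a given distance, with probability bounded below. We use this without further comment.

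\begin{lem}\label{l:local}
There is $r_0\in(0,\frac18)$ such that the following hold for the straightened process and for every cylinder process.
\begin{itemize}
\item[(a)] Let $\tau$ be the exit time from a boundary ball $B(z_0,r)$, $r\le r_0$. Then $\E_z\tau\le Cr^2$ and $\E_zL_\tau\le Cr$. From any point of $B(z_0,3r/4)$, a ball $B(z_1,\rho)\subset B(z_0,3r/4)$ is reached before $\tau$ with probability at least $c(\rho/r)^C$. If this is a boundary ball and $\rho\ge r/8$, the cylinder process collects in it, before $\tau$, mean time at least $cr^2$ and mean local time at least $cr$.
\item[(b)] Let $\tau$ be the duration of a visit to level $k$. Then $\tau$ and $L_\tau$ have bounded moments of every order, and $\E_z\int_0^\tau\omega(Z_t)^{\epsilon-1}\ud t\le C_\epsilon$ for $\epsilon>0$. The visit meets $B((k,0),\frac14)$ with probability at least $c$. The mean exit time from a slab of length $n\ge1$ is at most $C^n$.
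\end{itemize}
\end{lem}

\begin{proof}
The derivative of $\omega$ along the reflection vector is $1$, that of $\omega^2$ is $0$, and $\cL\omega^2\ge c$ near $\partial\cC$. By It\^o's formula for $\omega^2$, the layer $\{\omega\le r\}$ is left in mean time at most $Cr^2$. After leaving $\{\omega\le r_0\}$, a visit ends within unit time with probability at least $c$, so its duration has an exponential tail. It\^o's formula for $\omega$ then bounds $L_\tau$ in (a) and (b). Applying it to $(\omega+\eta)^{1+\epsilon}$, whose boundary term is positive, and letting $\eta\downarrow0$ bounds the integral in (b).

The hitting probability of an interior ball is at least $c$ near that ball, and is harmonic outside it. The hitting bounds follow from (H1), along a chain of $O(1+\log(r/\rho))$ balls in (a) and $O(1)$ balls in (b). They imply the lower bound on the time. They also show that each visit ends on the right with probability at least $c$, which gives the bound $C^n$.

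Finally, the cylinder process hits $\partial\cC\cap B(z_1,\rho/2)$ with probability at least $c$. If $\tau'$ is the time it then takes to move distance $\rho/2$, we have $\E L_{\tau'}\ge\E\,\omega(Z_{\tau'})\ge c\rho$.
\end{proof}

\section{The potential and recurrence/transience criteria}\label{s:pot}

Consider either the straightened process or a cylinder process. For integers $j<k$ put
\[
p(j,k):=\P_{(j+1,0)}(T_k<T_j),\qquad q(j,k):=\P_{(k-1,0)}(T_j<T_k).
\]
The \emph{potential} is $\log(q(j,k)/p(j,k))$, and is set to $0$ when $j\ge k$. We denote it by $V(j,k)$ for the cylinder process and by $U(j,k)$ for the straightened process. It depends only on the coefficients in the slab $j\le s\le k$.

A non-constant harmonic function $u$ on a slab is \emph{rising} if $\lu(s):=\min_{\Gamma_s}u$ and $\ou(s):=\max_{\Gamma_s}u$ are non-decreasing. The probability of leaving a slab on the right is an example. We set
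\[
J_k:=\ou(k+1)-\lu(k-1),
\]
and consider only levels at distance at least $5$ from the ends of the slab.

\begin{lem}\label{l:rising}
For every rising function,
\begin{gather}
J_k\asymp J_{k+1}\asymp\lu(k+1)-\lu(k)\asymp\ou(k+1)-\ou(k),\label{J}\\
p(j,k)\asymp\frac{J_j}{J_j+\dots+J_k},\qquad q(j,k)\asymp\frac{J_k}{J_j+\dots+J_k}.\label{pq}
\end{gather}
There is a constant $n_0$ such that $\lu(k+n_0)\ge\ou(k)$ for all $k$.
\end{lem}

\begin{proof}
Apply (H1) to $u-\lu(k)$ on $\{s>k\}$ and to $\ou(k+1)-u$ on $\{s<k+1\}$. This gives $J_{k+1}\le C(\lu(k+1)-\lu(k))$ and $J_k\le C(\ou(k+1)-\ou(k))$. Both differences are at most $\min(J_k,J_{k+1})$, so \eqref{J} holds.

For $z$ between the levels $j$ and $k$, optional stopping gives
\begin{equation}\label{os}
\lu(j)+(\lu(k)-\lu(j))\,\P_z(T_k<T_j)\le u(z)\le\ou(j)+(\ou(k)-\ou(j))\,\P_z(T_k<T_j).
\end{equation}
By (H1), $\P_z(T_k<T_j)\asymp p(j,k)$ on $\Gamma_{j+1}$ and $\P_z(T_j<T_k)\asymp q(j,k)$ on $\Gamma_{k-1}$. Evaluating \eqref{os} where $u$ is smallest and largest on these two levels proves \eqref{pq}.

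Suppose that $\lu(k+n)<\ou(k)$. For $k\le l\le k+n$, both $\lu(k+n)-\lu(l)$ and $\ou(l)-\ou(k)$ are then at most $\ou(l)-\lu(l)\le J_l$. By \eqref{J}, $J_k+\dots+J_{k+n}\le CJ_l$. Choosing the smallest $J_l$ gives $n\le C$.
\end{proof}

It follows that, for $j\le l\le k$,
\begin{equation}\label{add}
e^{V(j,k)}\asymp\frac{J_k}{J_j},\qquad V(j,k)=V(j,l)+V(l,k)+O(1),\qquad\frac1{p(j,k)}\asymp\sum_{i=j}^ke^{V(j,i)},
\end{equation}
and the same holds for $U$. Let $j<l<k$, and let $N_l$ count the visits to $l$ before $T_j\wedge T_k$. Each is the last one with conditional probability comparable to $q(j,l)+p(l,k)$. Thus
\begin{equation}\label{visits}
\E_zN_l\asymp\frac{\P_z(T_l<T_j\wedge T_k)}{q(j,l)+p(l,k)} .
\end{equation}
By taking limits, we may allow $j=-\infty$ or $k=\infty$.

For the process in $\cD$, a visit to level $k>k_0$ takes time of order $b_k^2$ on the original clock. We let a visit to $k_0$ last until $\Gamma_{k_0+1}$ is hit. Its duration has an exponential tail, with constants depending on the environment. Write $U_k:=U(k_0,k)$ and $H_n:=\max_{k_0\le j\le k\le n}U(j,k)$.

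\begin{prop}\label{p:crit}
The following hold in every environment.
\begin{itemize}
\item[(a)] If $\sum e^{U_k}=\infty$, then $Z$ is recurrent and does not explode. If $\sum e^{U_k}<\infty$ and $\beta\ge0$, then $Z$ is transient and does not explode.
\item[(b)] A recurrent $Z$ is positive recurrent if and only if $\sum b_k^2e^{-U_k}<\infty$. In that case $\pi(s\ge n)\asymp\sum_{k\ge n}b_k^2e^{-U_k}$, with constants depending on the environment.
\item[(c)] On the original clock, $\log T_n=H_n+O(\log n)$, $\P_z$-a.s.
\end{itemize}
\end{prop}

\begin{proof}
(a) By \eqref{add}, $p(k,\infty)>0$ if and only if the series converges. If it converges, every level is visited finitely often. Otherwise the process returns to level $k_0$ infinitely often. In both cases of (a), infinitely many visits last at least a fixed time, so there is no explosion.

(b) Start on $\Gamma_{k_0+1}$. By \eqref{visits}, the mean number of visits to $k$ before $T_{k_0}$ is comparable to $p(k_0,k)/q(k_0,k)=e^{-U_k}$. Other starting points and return levels change this by a factor bounded in $k$, for large $k$. The criterion follows. The invariant distribution is proportional to the mean occupation measure of a cycle between $\Gamma_{k_0}$ and $\Gamma_{k_0+1}$~\cite[Ch.~4]{Kha}, which gives its tail.

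(c) Increasing $k_0$ changes $H_n$ by $O(1)$, so assume that $z$ lies below level $k_0$. By \eqref{add},
\[
\E_zT_n\le C\sum_{k_0\le k<n}\frac{1+b_k^2}{p(k,n)}\le Cn^Ce^{H_n}.
\]
Markov's inequality and the Borel--Cantelli lemma give the upper bound.

For the lower bound we may assume $e^{H_n}\ge n^3$. Let $U(j,k)=H_n$. Each visit to $j$ is the last before $T_k$ with conditional probability at most $Cp(j,k)\le Ce^{-H_n}$. So there are at least $n^{-2}e^{H_n}\ge n$ such visits, except with probability $Cn^{-2}$. Each lasts at least $n^{-C}$ with conditional probability at least $c$. The Borel--Cantelli lemma again applies.
\end{proof}

\section{Duality}\label{s:dual}

Sections~\ref{s:dual}--\ref{s:fluct} concern the cylinder process. A tilde marks objects defined from the tilt $-\xi$. In particular, $A_t=-\int_0^t\xi\ud L$ under $\tilde\P_z$.

We have $\omega(Z_t)=\omega(z)+M_t-\frac d2t+L_t$ for a martingale $M$ with bracket $\int_0^t|Y_v|^2\ud v$. Skorokhod's formula for $L$ therefore gives, for $t\le1$,
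\begin{equation}\label{gauss}
\P_z\Bigl(L_t+\sup_{v\le t}|Z^0_v-z|>\lambda\sqrt t\Bigr)\le Ce^{-c\lambda^2},
\end{equation}
and $\E_zL_t\ge c\sqrt t$ when $t$ is small and $\omega(z)\le\sqrt t$.

\begin{lem}\label{l:dual}
For bounded measurable $f$ on $\B$, and bounded measurable $\varphi$ on $\cC$ of compact support,
\begin{align}
\int_\B f(y)\,\P_{(s,y)}(S_t>s')\ud y&=\int_\B\tilde\E_{(s',y)}[f(Y_t);S_t<s]\ud y,\label{d1}\\
\int_\cC\varphi(z)\,\tilde\E_zA_t\ud z&=-\int_\cC\E_z\int_0^{A_t}\varphi(Z^0_t+ve_s)\ud v\ud z.\label{d2}
\end{align}
\end{lem}

\begin{proof}
Let $Y_0$ be uniform on $\B$. By reversibility, $(W_{t-v}-W_t,\,Y_{t-v},\,L_t-L_{t-v})_{v\le t}$ has the law of $(W,Y,L)$. Given this noise, \eqref{cyl} is an ordinary differential equation, and $s\mapsto S_t$ is an increasing homeomorphism $\Psi$ of $\R$. Read backwards, a solution solves \eqref{cyl} with the reversed noise and the tilt $-\xi$. The flow of that equation is thus $\Psi^{-1}$.

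Now \eqref{d1} expresses the equivalence of $\Psi(s)>s'$ and $\Psi^{-1}(s')<s$. For \eqref{d2}, integrate
\[
\varphi(s',Y_t)\bigl(\mathbf 1\{s'<\Psi(s)\}-\mathbf 1\{s'<s+W_t\}\bigr)
\]
over $(s,s')$ in both orders, and take expectations.
\end{proof}

A \emph{scale function} is a non-constant harmonic function $u$ on all of $\cC$ with $\partial_su\ge0$. It is rising, and we write $g(s):=u(s,0)$. A tilt is \emph{outward} if it equals $1$ for all large $s$ and $-1$ for all large $-s$.

\begin{lem}\label{l:scale}
\textup{(a)} For an outward tilt, $u(z):=\P_z(S_t\to\infty)$ is a scale function, and $\partial_su\ud z$ is a finite invariant measure for the process with tilt $-\xi$.

\textup{(b)} Every tilt has a scale function. Every scale function satisfies $g'(s)\asymp J_k$ for $|s-k|\le1$.
\end{lem}

\begin{proof}
(a) The process leaves every slab, and $L_t/t\to d/2$. Hence $S_t\to\pm\infty$ a.s., and $u$ tends to $0$ and $1$ at the two ends of $\cC$. It is monotone in $s$ because $\Psi$ is. Let $t\to\infty$ in \eqref{d1}. The law of the dual process, started uniformly on $\Gamma_{s'}$, converges weakly to $|\B|^{-1}\partial_su\ud z$. This limit is invariant by the Feller property.

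(b) Make the tilt outward outside $[-n,n]$, and normalize the function in (a) so that $g(0)=0$ and $J_0=1$. By \eqref{J} and (H2), a subsequence converges locally uniformly as $n\to\infty$. The limit is a scale function.

The bound $g'\le CJ_k$ is an interior estimate. At the point $y$ minimizing $u(k,\cdot)$ we have $u(k+1,y)-u(k,y)\ge cJ_k$. By (H2), this persists for some $y$ at distance at least $c$ from $\partial\B$. The interior Harnack inequality for $\partial_su\ge0$ gives $g'\ge cJ_k$.
\end{proof}

\begin{prop}\label{p:odd}
For every tilt and all $j<k$, $|V(j,k)+\tilde V(j,k)|\le C$.
\end{prop}

\begin{proof}
We may change $\xi$ outside $[j,k]$ to make it outward. Let $u$ be as in Lemma~\ref{l:scale}(a), and let $\tilde u$ be a scale function for $-\xi$. By \eqref{J}, $\tilde u$ grows at most exponentially, so $\tilde u(Z_t)$ is a $\tilde\P_z$-martingale by \eqref{gauss}. Put $f_l:=(\tilde u-\tilde g(l))_+$ and
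\begin{equation}\label{wronsk}
\mathcal W_l:=\int_\cC\bigl(\tilde\E_zf_l(Z_1)-f_l(z)\bigr)\,\partial_su(z)\ud z .
\end{equation}
The bracket is non-negative. By Lemma~\ref{l:rising}, $f_l=0$ for $s\le l-n_0$ and $f_l=\tilde u-\tilde g(l)$ for $s\ge l+n_0$. So, by \eqref{gauss}, the bracket is at most $C\tilde J_le^{-c(s-l)^2}$, and $\mathcal W_l\le CJ_l\tilde J_l$.

On the other hand, $f_l\ge c\tilde J_l$ for $s\ge l+n_0+1$. For $z$ near $(l,0)$ this gives $\tilde\E_zf_l(Z_1)\ge c\tilde J_l$, while $f_l(z)\le C\tilde J_l|z-(l,0)|$ and $\partial_su(z)\asymp J_l$. Hence $\mathcal W_l\asymp J_l\tilde J_l$.

Since $f_j-f_k$ is bounded and $\partial_su\ud z$ is finite and invariant, $\mathcal W_j=\mathcal W_k$. Now use \eqref{add}.
\end{proof}

\section{Homogenization of the reflection}\label{s:hom}

Let $\tau_Q$ denote the exit time from a set $Q$. The next result requires no stationarity.

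\begin{prop}\label{p:hom}
Let $\xi$ be a random tilt with the same law as $-\xi$, whose restrictions to any two sets at distance at least $h$ are independent. For each $m\ge1$ there is $C_m$, depending only on $m$, $d$ and $K'$, such that for every boundary ball $Q$ of radius $r\in[2h,r_0/4]$,
\[
\bP\Bigl(\sup_{z\in Q}\E_z\sup_{t\le\tau_Q}|A_t|>r\,(\log(r/h))^{-m}\Bigr)\le C_m(h/r)^m .
\]
\end{prop}

Call $Q$ \emph{$(\delta,\eta)$-good} if, for both $\xi$ and $-\xi$,
\[
|\E_zA_T|\le\delta\,\E_zL_T+\eta\qquad\text{for all $z\in Q$ and all stopping times $T\le\tau_Q$.}
\]
This depends only on the tilt in $Q$, and passes to subsets. Every set is $(K',0)$-good.

\begin{lem}\label{l:max}
Let $Q$ be $(\delta,\eta)$-good, with $\delta\le K'$ and $\eta\le\delta^3\ell$. If $T\le\tau_Q$ and $\E_zL_T\le\ell$, then $\E_z\sup_{t\le T}|A_t|\le C\delta\ell$.
\end{lem}

\begin{proof}
Cut $[0,T]$ into pieces on which $L$ increases by $\delta^2\ell$, the last possibly shorter. The mean number of pieces is at most $C\delta^{-2}$, and $A$ varies by at most $K'\delta^2\ell$ on each. By the strong Markov property, the absolute conditional means of the increments of $A$ have expected sum at most $\delta\ell+C\delta^{-2}\eta$. The remaining martingale has $L^2$ norm at most $C\delta\ell$. Apply Doob's inequality.
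\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hom}]
Fix $m$. We choose $D$ large, and then $k_1$ large. For $k\ge k_1$ let
\[
\delta_k:=K'(k_1/k)^m,\qquad r_{k+1}:=k^Dr_k,\qquad\eta_k:=k^{-3m-1}r_k,
\]
where $r_{k_1}\ge k_1h$ is arbitrary. We prove by induction, for as long as $r_k\le r_0/4$, that
\begin{equation}\label{ind}
\text{each boundary ball of radius $r_k$ is $(\delta_k,\eta_k)$-good with probability at least $1-e^{-k^2}$.}
\end{equation}
This is trivial for $k=k_1$. Assume it for $k$, drop the index from $\delta,\eta,r$, and say ``good'' for $(\delta,\eta)$-good. Put
\[
\lambda:=\log k,\qquad\ell:=\lambda^{-6}r\ge h,\qquad R:=\lambda^3\ell .
\]
Note that $\delta\ge k^{-m}$ and $\eta\le\delta^3\ell$, and that $e^{-c\lambda^2}$ is smaller than every power of $1/k$.

\smallskip
\noindent\emph{Step 1: slow cells.}
A \emph{cell} is a boundary ball $Q=B(z_1,3R)$. Let $t:=\ell^2$, $T:=t\wedge\tau_Q$ and $f(z):=\E_z[\delta L_T-A_T]$. Call the cell \emph{slow} for $\xi$ if the set
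\[
G:=\{z\in Q:\ \omega(z)\ge\lambda^{-2}\ell,\ f(z)\ge\lambda^{-2}\delta\ell\}
\]
has volume at least $\ell^{d+1}$. We claim that a good cell is slow for $\xi$ or for $-\xi$.

Apply \eqref{d2} with $\varphi(z):=(1-|z-z_1|/R)_+$. By \eqref{gauss}, up to errors smaller than $\ell^2R^d$ times any power of $1/k$, we may discard the paths on which $L$ or $Z^0$ moves by more than $\lambda\ell$ before time $t$. The remaining paths contribute only if they start in $B(z_1,2R)\cap\{\omega\le\lambda\ell\}$, a set of volume at most $C\lambda\ell R^d$. On these paths $T=t$, and the inner integral in \eqref{d2} differs from $\varphi(z)A_T$ by at most $C\lambda^{-2}|A_T|$. Lemma~\ref{l:max} gives $\E_z|A_T|\le C\delta\ell$. Therefore
\[
\Bigl|\int\varphi(z)\bigl(\E_zA_T+\tilde\E_zA_T\bigr)\ud z\Bigr|\le C\lambda^{-1}\delta\ell^2R^d .
\]
Also $\int\varphi\,\E_zL_T\ud z\ge c\ell^2R^d$ for both tilts. So, for one of them, $\int\varphi f\ge c\delta\ell^2R^d$.

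Now $f\le C\delta\ell$, and $f$ is negligible where $\omega>\lambda\ell$. Hence the complement of $G$ contributes at most $C\lambda^{-1}\delta\ell^2R^d$ to $\int\varphi f$. It follows that $|G|\ge c\ell R^d\ge\ell^{d+1}$, as claimed.

The events ``good and not slow for $\xi$'' and ``good and not slow for $-\xi$'' are thus disjoint. They are equally likely, so each has probability at most $1/2$.

\smallskip
\noindent\emph{Step 2: a smaller drift.}
For $z\in\partial\cC$, let $\tau$ be the exit time from $B(z,r/2)$. Say that $z_0\in\partial\cC$ \emph{succeeds} if, for both $\xi$ and $-\xi$,
\begin{equation}\label{gain}
|\E_zA_\tau|\le\delta_{k+1}\E_zL_\tau\qquad\text{for all }z\in\partial\cC\cap B(z_0,r/8).
\end{equation}
This depends only on the tilt in $B(z_0,r)$.

Place $\lceil\lambda^2\rceil$ cells in $B(z_0,r/8)$ at mutual distance at least $h$. By Step 1, the probability that $B(z_0,r)$ is good and none of them is slow for $\xi$ is at most $2^{-\lambda^2}$.

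Suppose that $B(z_0,r)$ is good and one cell is slow, and let $z$ be as in \eqref{gain}. Some ball of radius $\lambda^{-2}\ell/4$, centred in $G$, has a fraction at least $\lambda^{-C}$ of its volume in $G$. By Lemma~\ref{l:local}(a), the process reaches this ball before $\tau$ with probability at least $\lambda^{-C}$. In the concentric ball of twice the radius it is a Brownian motion. So there is a stopping time at which, with probability at least $\lambda^{-C}$, the process is in $G$ and $\tau$ has not occurred.

On this event, run the process for the further time $T$ of Step 1. The parts of $[0,\tau]$ before and after this stretch each contribute at least $-\eta$ to the mean of $\delta L_\tau-A_\tau$. Hence
\[
\E_z[\delta L_\tau-A_\tau]\ge\lambda^{-C}\delta\ell-2\eta\ge\frac mk\,\delta\,\E_zL_\tau\ge(\delta_k-\delta_{k+1})\E_zL_\tau ,
\]
where we used $\E_zL_\tau\le Cr$ and the size of $k_1$. The same argument applies with $\delta L+A$ in place of $\delta L-A$, and with $-\xi$ in place of $\xi$. So $z_0$ fails with probability at most $e^{-k^2}+4\cdot2^{-\lambda^2}\le5\cdot2^{-\lambda^2}$.

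\smallskip
\noindent\emph{Step 3: the next scale.}
Let $Q'$ be a boundary ball of radius $r_{k+1}$. Cover $Q'\cap\partial\cC$ by at most $Ck^{Dd}$ balls $B(z_0,r/8)$ with $z_0\in Q'\cap\partial\cC$. The probability that some $k^2$ of the centres fail and are pairwise at least $3r$ apart is at most
\[
\bigl(Ck^{Dd}2^{-\lambda^2}\bigr)^{k^2}\le e^{-(k+1)^2}.
\]
Otherwise, the inequality in \eqref{gain} holds at all $z\in Q'\cap\partial\cC$ outside at most $k^2$ exceptional balls $B(z_0,4r)$.

These balls carry little local time. Fix the starting point, and let $\mu(\rho)$ be the mean local time collected in $B(z_0,\rho)$ before leaving $B(z_0,4r_{k+1})$. By Lemma~\ref{l:local}(a), each passage from $B(z_0,\rho)$ to the complement of $B(z_0,4\rho)$ collects mean local time at most $C\rho$. At least $c\rho$ of it is collected in $B(z_0+2\rho e_s,\rho)$. Thus $\mu(\rho)\le(1-c)\mu(4\rho)$ for $\rho\le r_{k+1}$. Iterating, $\mu(5r)\le Cr_{k+1}k^{-D\theta'}$, where $\theta'\in(0,1)$ depends only on $d$ and $K'$.

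Split the path into steps. A step starts at a boundary point $z$ and ends on leaving $B(z,r/2)$, and the next starts at the next boundary hit. Between steps, $A$ and $L$ are constant. Let $T\le\tau_{Q'}$. Apply \eqref{gain} to the steps that start before $T$ outside the exceptional balls, and use $|\mathrm dA|\le K'\ud L$ on the others. Completing the step in progress at $T$ adds mean local time at most $Cr$. We obtain
\[
|\E_zA_T|\le\delta_{k+1}\E_zL_T+Cr+Ck^2r_{k+1}k^{-D\theta'} .
\]
If $D\theta'\ge3m+4$, the last two terms sum to at most $\eta_{k+1}$. This proves \eqref{ind}.

Finally, let $r/h$ be large; otherwise the claim is trivial. Take the largest $k$ for which $r_k=r$ is possible with $r_{k_1}\ge k_1h$. Then $k\log k$ is comparable to $\log(r/h)$. By \eqref{ind} and Lemma~\ref{l:max}, the supremum in the proposition is at most $C_mk^{-m}r$, except with probability $e^{-k^2}$. Since $m$ is arbitrary, the proposition follows.
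\end{proof}

\section{Fluctuations of the potential}\label{s:fluct}

\subsection{Occupation of a small ball}
Fix $z_0\in\partial\cC$, and put $\rho_n:=2^{-n}r_0/8$ and $p_*:=1/(1+2^{d-1})$. For $n\ge1$ let
\[
\epsilon_n(z_0):=\sup_{|z-z_0|=\rho_n}\bigl|\P_z\bigl(|Z-z_0|\text{ hits $\rho_{n+1}$ before $\rho_{n-1}$}\bigr)-p_*\bigr| .
\]
By (H1), these probabilities lie in $[c,1-c]$. With $Q=B(z_0,\rho_{n-1})$, we also have
\begin{equation}\label{epsn}
\epsilon_n(z_0)\le C\rho_n+C\rho_n^{-1}\sup_{z\in Q}\E_z\sup_{t\le\tau_Q}|A_t| .
\end{equation}
To see this, let $f:=(|z-z_0|/\rho_n)^{1-d}$, or $f:=\log(|z-z_0|/\rho_n)$ if $d=1$. Then $\Delta f=0$. Where $|z-z_0|\asymp\rho_n$, we have $|\nabla f|\le C/\rho_n$, and $|\partial_\bn f|\le C$ on $\partial\cC$. Apply It\^o's formula to $f(Z^0)$, stopped when $Z$ leaves the annulus or $|A|$ reaches $\rho_n/4$. The boundary term has mean $O(\rho_n)$, and replacing $Z^0$ by $Z$ gives \eqref{epsn}.

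\begin{lem}\label{l:occ}
Let $\mu$ be a finite invariant measure of a cylinder process, or the mean occupation measure of a cylinder process with outward tilt started outside $B(z_0,\rho_0)$. Then
\[
\mu(B(z_0,\rho_n))=\mu(B(z_0,\rho_1))\,\rho_n^{d+1}\exp\Bigl(O\Bigl(1+\sum_{l\le n}\epsilon_l(z_0)\Bigr)\Bigr).
\]
In the second case, the mean local time collected in $B(z_0,\rho_n)$ is comparable to $\mu(B(z_0,\rho_n))/\rho_n$.
\end{lem}

\begin{proof}
Record the successive moves of the process between the spheres of radii $\rho_0,\dots,\rho_{n+1}$. Let $\mathsf n_l$ be the mean number of arrivals at the $l$th sphere. In the stationary case, take the long-run mean number per unit time. Let $p_l$ be the corresponding fraction of inward moves, so that $p_l\in[c,1-c]$ and $|p_l-p_*|\le\epsilon_l$.

Inward and outward crossings of an annulus alternate. Hence $\mathsf n_lp_l=\mathsf n_{l+1}(1-p_{l+1})$ for $1\le l<n$. As $p_*/(1-p_*)=2^{1-d}$, we get $\mathsf n_n=\mathsf n_1\rho_n^{d-1}\exp(O(1+\sum\epsilon_l))$.

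All the time spent in $B(z_0,\rho_l)$ falls within passages from the $l$th sphere to the $(l-1)$th. Their mean number is $(1-p_l)\mathsf n_l$. By Lemma~\ref{l:local}(a), each contributes mean time comparable to $\rho_l^2$ and mean local time comparable to $\rho_l$.
\end{proof}

\subsection{The variance}
We return to the tilt $\xi=\sum\zeta_i\psi_i$. Put
\[
V^*:=\tfrac12(V-\tilde V),\qquad\sigma^2(j,k):=\sum_{l=j}^ka_l^2h_l^d=\sum_{l=j}^kl^{-1+\chi/(1-\beta)} .
\]
By Proposition~\ref{p:odd}, $V=V^*+O(1)$. The family $V^*$ has the same law as $-V^*$, and its values on intervals at distance at least $n_1$ are independent. Below, $\|\cdot\|_m$ is the norm of $L^m(\bP)$.

\begin{prop}\label{p:var}
For $k_0\le j<k$ and $m\ge2$,
\[
\|V^*(j,k)\|_2\ge c\,\sigma(j,k)-C,\qquad\Bigl\|\max_{j\le l\le k}|V^*(j,l)|\Bigr\|_m\le C_m(1+\sigma(j,k)).
\]
\end{prop}

The proof uses only that $a_l,h_l\le1$ and that consecutive terms are comparable. In particular, it applies when these sequences are constant.

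\begin{proof}
Keep only the patches that meet the slab $[j,k]$. Add a deterministic function of $s$ that vanishes within distance $1$ of them, equals $-1$ for $s\le j':=j-n_1-2$, and equals $1$ for $s\ge k':=k+n_1+2$. The new tilt is outward and has the same $V(j,k)$. Let $u(z):=\P_z(S_t\to\infty)$, and put
\[
z_-:=(j',0),\qquad z_+:=(k',0),\qquad F:=\log\frac{1-u(z_+)}{u(z_-)} .
\]
By \eqref{pq} and (H1),
\begin{equation}\label{esc}
q(-\infty,l)\asymp\frac{J_l}{g(l)},\qquad p(l,\infty)\asymp\frac{J_l}{1-g(l)} .
\end{equation}
Since $q(-\infty,j')$ and $p(k',\infty)$ are positive constants, $F=\log(J_{k'}/J_{j'})+O(1)=V^*(j,k)+O(1)$. In particular, $\bE F=O(1)$.

\smallskip
\noindent\emph{Step 1: a random constant for each patch.}
Let the patch $\psi_i$ lie near level $l$. Choose $n$ with $\rho_n\asymp h_l$ such that $\psi_i\ge1/2$ on a boundary ball of radius $\rho_n$. Cover the support of $\psi_i$ by at most $C$ boundary balls $B(z_0,\rho_n)$, including that one. Let
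\[
\Theta_i:=1+\sum_{z_0}\sum_{v=1}^n\bigl(\epsilon_v(z_0)+\tilde\epsilon_v(z_0)\bigr),
\]
computed with $\zeta_i$ set to $0$. Only boundedly many of the annuli meet the patch, so any other value of $\zeta_i$ changes this sum by $O(1)$.

Apply Proposition~\ref{p:hom} to the sum of the remaining patches that meet $B(z_0,1)$. By \eqref{epsn}, for $1\le v<n$ we have $\epsilon_{n-v}+\tilde\epsilon_{n-v}\le C(\rho_{n-v}+v^{-2})$, except with probability $C_m2^{-mv}$, for every $m$. If this bound holds for all $v>t$, then $\Theta_i\le C(1+t)$. Consequently
\begin{equation}\label{theta}
\bE e^{m\Theta_i}\le C_m\qquad\text{for every }m.
\end{equation}

\smallskip
\noindent\emph{Step 2: the influence of a patch.}
We claim that $F$ is a Lipschitz function of $\zeta_i$, with
\begin{equation}\label{infl}
h_l^de^{-C\Theta_i}\le-\frac{\partial F}{\partial\zeta_i}\le h_l^de^{C\Theta_i}\qquad\text{a.e.}
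\end{equation}
Replace $\zeta_i$ by $\zeta_i'$, and mark the new objects with a prime. It\^o's formula for $u(Z_t)$ under $\P_z'$ gives, as $t\to\infty$,
\begin{equation}\label{diff}
u'(z)-u(z)=(\zeta_i'-\zeta_i)\,\E_z'\int_0^\infty(\psi_iw)(Z_t)\ud L_t,\qquad w:=\partial_su .
\end{equation}

We first estimate $w$. It is non-negative and satisfies $\Delta w=0$, with $\partial_\bn w+\xi\partial_sw+(\partial_s\xi)w=0$ on $\partial\cC$. Introduce an extra real variable $v$. The function $e^{v/h_l}w$ is annihilated by $\Delta+\partial_v^2-h_l^{-1}\partial_v$ in the interior, and by $\partial_\bn+\xi\partial_s+h_l(\partial_s\xi)\partial_v$ on the boundary. Since $h_l|\partial_s\xi|\le C$, (H1) applies after rescaling by $h_l$. So $w$ is comparable on $B(z_0,\rho_n)$ to its average there.

By Lemma~\ref{l:scale}, $w\ud z$ is invariant for $-\xi$ and gives $B(z_0,\rho_1)$ mass comparable to $J_l$. Lemma~\ref{l:occ} thus yields $w=J_le^{O(\Theta_i)}$ on the patch.

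Next we estimate the local time. By Lemma~\ref{l:local}(b), the mean time spent in $B(z_0,\rho_1)$ from $z_\pm$ is comparable to $\E_{z_\pm}N_l$. By Lemma~\ref{l:occ},
\[
\E_{z_\pm}\int_0^\infty\psi_i(Z_t)\ud L_t=h_l^d\,e^{O(\Theta_i)}\,\E_{z_\pm}N_l .
\]
Optional stopping and (H1) give $\P_{z_-}(T_l<\infty)\asymp u(z_-)/g(l)$, and similarly for $z_+$ with $1-u$. So \eqref{visits} and \eqref{esc} give
\[
\E_{z_-}N_l\asymp\frac{u(z_-)(1-g(l))}{J_l},\qquad\E_{z_+}N_l\asymp\frac{(1-u(z_+))\,g(l)}{J_l}.
\]
The same bounds hold for the primed objects. Insert them in \eqref{diff} and let $\zeta_i'\to\zeta_i$. The two terms of $-F$ contribute $(1-g(l))h_l^de^{O(\Theta_i)}$ and $g(l)h_l^de^{O(\Theta_i)}$ to the derivative. This proves \eqref{infl}.

\smallskip
\noindent\emph{Step 3: summation.}
A slab of sufficiently large fixed length near level $l$ contains on the order of $h_l^{-d}$ patches. Reveal the $\zeta_i$ one at a time. By \eqref{theta} and \eqref{infl}, the $i$th martingale increment of $F$ has $L^m$ norm at most $C_ma_lh_l^d$. Burkholder's inequality gives $\|F-\bE F\|_m\le C_m\sigma(j,k)$.

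For the lower bound, recall that $\Theta_i$ is independent of $\zeta_i$. By \eqref{theta}, \eqref{infl} and Jensen's inequality, $\bE[F\mid\zeta_i]$ is a function of $\zeta_i$ with slope at most $-ch_l^d$. Hence, by (R),
\[
\operatorname{Var}F\ge\sum_i\operatorname{Var}\bE[F\mid\zeta_i]\ge c\,\sigma^2(j,k)-C .
\]

It remains to insert the maximum. Put
\begin{equation}\label{Ej}
\mathcal E_j:=\sup_{j\le i\le l\le n}\bigl|V^*(i,n)-V^*(i,l)-V^*(l+n_1,n)\bigr| ,
\end{equation}
which is at most $C$ by \eqref{add}. Let $\mathcal F_l$ be generated by the $\zeta_i$ whose patches meet $\{s\le l\}$. The variable $V^*(l+n_1,k)$ is centred and independent of $\mathcal F_l$. So $V^*(j,l)$ differs from $\bE[V^*(j,k)\mid\mathcal F_l]$ by at most $\bE[\mathcal E_j\mid\mathcal F_l]$. Doob's inequality gives
\begin{equation}\label{doob}
\Bigl\|\max_{j\le l\le k}|V^*(j,l)|\Bigr\|_m\le2\|V^*(j,k)\|_m+2\|\mathcal E_j\|_m ,
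\end{equation}
which completes the proof.
\end{proof}

\subsection{Convergence of the potential}
From now on $\eps_k$ denotes any quantity that is $O((\log k)^{-m})$ for every $m$, with constants that may depend on the environment. Let $\tau_n$ be the exit time from $\{|s-k|<n\}$.

\begin{lem}\label{l:flat}
Let $\chi\le0$. For $\bP$-a.e.\ environment and every fixed $n$, uniformly over $|s-k|\le n$ and $y\in\B$,
\[
\E_{(s,y)}\sup_{t\le\tau_n}|A_t|=\eps_k,\qquad u(s,y)=g(k)+g'(k)(s-k+\eps_k),\qquad g'(s)=g'(k)(1+\eps_k).
\]
This holds uniformly over all tilts that agree with $\xi$, or with $-\xi$, on $[k/2,2k]$, and all their scale functions $u$.
\end{lem}

\begin{proof}
Since $\chi\le0$, either $\nu>0$ or $\gamma<\beta$. In both cases $\sup_z\E_z\sup_{t\le\tau_Q}|A_t|=\eps_k$, uniformly over boundary balls $Q$ of radius $r_0/8$ in the slab $[k/2,2k]$. If $\nu>0$, this is immediate. If $\gamma<\beta$, it follows from Proposition~\ref{p:hom} and the Borel--Cantelli lemma, since each $Q$ lies in one of $O(k)$ boundary balls of radius $r_0/4$.

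Take $n:=\lceil m\log\log k\rceil$, with $m$ fixed. Split the path into steps of radius $r_0/8$, as in Section~\ref{s:hom}. By Lemma~\ref{l:local}, the mean number of steps begun before $\tau_{n+1}$ is at most $C^n$, a power of $\log k$. Hence $\E_z\sup_{t\le\tau_{n+1}}|A_t|=\eps_k$.

Let $T$ be the exit time of $s+W$ from $(k-n,k+n)$. We have $u(z)=\E_zu(Z_{T\wedge\tau_{n+1}})$, and $T\le\tau_{n+1}$ unless $|A|$ reaches $1$. By (H2) and \eqref{J},
\begin{equation}\label{free}
u(z)=\E_zu(Z^0_T)+J_k\eps_k,\qquad|s-k|\le n .
\end{equation}
Average over $y\in\B$. Since $T$ is independent of $Y$, the cross-sectional average of $u$ is within $J_k\eps_k$ of an affine function of $s$ on $[k-n,k+n]$. By Lemma~\ref{l:scale}(b) and the interior Harnack inequality, the increment of this average over $[l,l+1]$ is comparable to $J_l$. Hence $J_{k\pm n}\le CJ_k$.

Given $W$, the law of $Y_T$ is within $Ce^{-cT}$ of uniform in total variation, and $\E e^{-cT}\le Ce^{-cn}$ for $|s-k|\le n/2$. So, by \eqref{free}, $u$ itself is within $J_k(\eps_k+Ce^{-cn})$ of the affine function there. As $m$ is arbitrary, the claims follow, using interior estimates for $g'$.
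\end{proof}

\begin{prop}\label{p:conv}
Let $\chi<0$. For $\bP$-a.e.\ environment and every scale function of $\xi$, $g'(k)$ converges to a limit in $(0,\infty)$. In particular, $V(k_0,k)$ is bounded.
\end{prop}

\begin{proof}
Here $o(1)$ refers to $j\to\infty$, uniformly in $k>j$. Let $u$ be a scale function of any tilt agreeing with $\xi$ on $[j/2,2k]$. By Lemma~\ref{l:flat}, $\ou(l)-\lu(l)=o(g'(l))$ for $l=j,k$. So \eqref{os} gives
\[
p(j,k)=\frac{(1+o(1))\,g'(j)}{g(k)-g(j)},\qquad q(j,k)=\frac{(1+o(1))\,g'(k)}{g(k)-g(j)} .
\]
Thus $V(j,k)=\log(g'(k)/g'(j))+o(1)$, and likewise for $\tilde V$.

Now repeat the proof of Proposition~\ref{p:odd}, changing the tilt only outside $[j/2,2k]$. By Lemma~\ref{l:flat} and the Gaussian bound on the bracket in \eqref{wronsk}, for $l=j,k$,
\[
\frac{\mathcal W_l}{g'(l)\tilde g'(l)}=|\B|\int_\R\bigl(\E(s+W_1)_+-s_+\bigr)\ud s+o(1)=\frac{|\B|}2+o(1).
\]
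As $\mathcal W_j=\mathcal W_k$, we get $V(j,k)+\tilde V(j,k)=o(1)$. Therefore, for a scale function of $\xi$ itself,
\begin{equation}\label{fine}
V^*(j,k)=\log g'(k)-\log g'(j)+o(1).
\end{equation}
In particular, $\mathcal E_j$ in \eqref{Ej} tends to $0$ a.s., and so in $L^2$.

Let $v_\infty:=\lim_{j\to\infty}\sup_{j\le i<k}\|V^*(i,k)\|_2$, which is finite by Proposition~\ref{p:var}. Choose large $i<l$ and $l+2n_1<i'<k$ such that $V^*(i,l)$ and $V^*(i',k)$ both have norm close to $v_\infty$. Up to $2\mathcal E_i$, the variable $V^*(i,k)$ is the sum of these two and $V^*(l+n_1,i'-n_1)$. The three are independent and centred. Hence $v_\infty^2\ge2v_\infty^2$, and $v_\infty=0$.

By \eqref{doob}, $\sup_{l\ge j}|V^*(j,l)|\to0$ in $L^2$, and so a.s.\ along a subsequence. By \eqref{fine}, $\log g'(k)$ is a Cauchy sequence.
\end{proof}

\section{Lyapunov functions and proofs of the main results}\label{s:proofs}

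\subsection{From the cylinder to the horn}
Let $u$ be a scale function for the random tilt $\xi$. Put
\[
\hat u(z):=u(z)-\xi_0(s)g'(s)\omega(z),\qquad\Lambda:=d-1+d\kappa=\beta_c^{-1}-1 .
\]
Near level $k$ we have $\hat u=u+O(J_k/k)$. Consider a visit of the \emph{straightened} process to level $k$, starting from $z\in\Gamma_k$. Let $\tau$ be its duration, and $I:=\hat u(Z_\tau)-\hat u(z)$.

\begin{lem}\label{l:mom}
For all large $k$, $|I|\le CJ_k$, $\E_zI^2\ge cJ_k^2$ and $|\E_zI|\le CJ_k/k$. If $\chi\le0$, then for $\bP$-a.e.\ environment,
\[
\E_z\tau=1+\eps_k,\qquad I^2=g'(k)^2(1+\eps_k),\qquad2\E_zI=g'(k)\bigl(\Lambda\alpha(k)+\eps_k/k\bigr).
\]
\end{lem}

\begin{proof}
The visit ends near each of the points $(k\pm1,0)$ with probability at least $c$. This gives the lower bound on $\E_zI^2$. By Lemma~\ref{l:straight},
\begin{equation}\label{ito}
\E_zu(Z_\tau)-u(z)=\frac12\E_z\int_0^\tau\bigl((d-1)\alpha\,\partial_su+\mathcal Ru\bigr)\ud t+\E_z\int_0^\tau\xi_0\,\partial_su\ud L .
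\end{equation}
By \eqref{grad} and Lemma~\ref{l:local}(b), the terms with $\alpha$ and $\mathcal R$ are $O(J_k/k)$ and $O(J_k/k^2)$. The last term is absent if $\nu=0$. If $\nu>0$, the $C^\epsilon$ norm of $\xi$ near level $k$ is at most $Ca_kh_k^{-\epsilon}\le C$ for small $\epsilon$. Then (H3) gives $\|\nabla u\|_{C^\epsilon}\le CJ_k$, and this term is also $O(J_k/k)$.

Now let $\chi\le0$. The formula for $I^2$ follows from Lemma~\ref{l:flat}. Let $v$ be the mean of $\tau_3$ for the cylinder process, as a function of the starting point. Since $(S_t-A_t-k)^2-t$ is a martingale, Lemmas~\ref{l:local}(b) and~\ref{l:flat} give $v=9-(s-k)^2+\eps_k$. Also $\Delta v=-2$. The computation \eqref{ito}, applied to $v$, gives for the straightened process
\[
\E_z\tau=v(z)-\E_zv(Z_\tau)+O(1/k)=1+\eps_k .
\]

By Lemma~\ref{l:flat}, interior estimates and \eqref{grad},
\[
|\partial_su-g'(k)|\le CJ_k\min(\eps_k\omega^{-1},\omega^{\theta-1})\le J_k\eps_k\,\omega^{\theta/2-1}.
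\]
So the first term on the right of \eqref{ito} is $\frac12g'(k)((d-1)\alpha(k)+\eps_k/k)$.

If $\nu>0$, interpolation with the $C^\epsilon$ bound gives $\partial_su=g'(k)(1+\eps_k)$ up to the boundary. By It\^o's formula, $\E_zL_\tau=\frac d2\E_z\tau+\E_z\omega(Z_\tau)-\omega(z)+O(k^{-2})$. The correction in $\hat u$ cancels the increment of $\omega$, and leaves the contribution $\frac12g'(k)(d\kappa\alpha(k)+\eps_k/k)$.
\end{proof}

\begin{prop}\label{p:UV}
For $k_0\le j<k$ we have $|U(j,k)-V(j,k)|\le C\log k$. If $\chi\le0$, then for $\bP$-a.e.\ environment $U_k=V(k_0,k)-\Lambda\log b_k+O(1)$.
\end{prop}

\begin{proof}
Define increasing functions $F_\pm$ by $F_\pm'(g(s))=\phi_\pm(s)$. For the first claim take $\phi_\pm(s):=s^{\pm C_1}$, with $C_1$ large. For the second take $\phi_\pm(s):=b^{-\Lambda}e^{\mp1/\log s}$.

By Lemma~\ref{l:rising}, every number between $\hat u(z)$ and $\hat u(Z_\tau)$ equals $g(s')$ for some $s'$ with $|s'-k|\le n_0+2$. By Taylor's formula, the mean increment of $F_\pm(\hat u)$ over the visit is
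\[
F_\pm'(\hat u(z))\,\E_z\Bigl[I+\frac{1+O(1/k)}2\,\frac{(\log\phi_\pm)'(s')}{g'(s')}\,I^2\Bigr].
\]
In the two cases, $(\log\phi_\pm)'$ equals $\pm C_1/s$ and $-\Lambda\sin\alpha\pm1/(s\log^2s)$. By Lemma~\ref{l:mom}, the mean increment has the sign $\pm$ for all large $k$. So, at high levels and observed at the starts of visits, $F_+(\hat u)$ is a submartingale and $F_-(\hat u)$ is a supermartingale.

The left inequality in \eqref{os} needs only a supermartingale, and the right one only a submartingale. The minima and maxima of $F_\pm(\hat u)$ over levels increase from $l$ to $l+1$ by amounts comparable to $\phi_\pm(l)J_l$. As in Lemma~\ref{l:rising}, for large $j$ the straightened process therefore satisfies
\[
\frac{c\,\phi_+(j)J_j}{\sum_{l=j}^k\phi_+(l)J_l}\le p(j,k)\le\frac{C\phi_-(j)J_j}{\sum_{l=j}^k\phi_-(l)J_l},\qquad
\frac{c\,\phi_-(k)J_k}{\sum_{l=j}^k\phi_-(l)J_l}\le q(j,k)\le\frac{C\phi_+(k)J_k}{\sum_{l=j}^k\phi_+(l)J_l}.
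\]
Taking ratios proves both claims. The finitely many lower levels are absorbed by \eqref{add}.
\end{proof}

\subsection{Recurrence and transience}
Write $V_k^*:=V^*(k_0,k)$. Proposition~\ref{p:var}, symmetry and the Paley--Zygmund inequality give
\begin{equation}\label{PZ}
\bP\bigl(\pm V^*(j,k)\ge c\,\sigma(j,k)\bigr)\ge c\qquad\text{whenever }\sigma(j,k)\ge C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:class}]
By \eqref{add}, the convergence of each series below is a tail event of $(\zeta_i)$, and so has probability $0$ or $1$.

(a) By Propositions~\ref{p:odd} and~\ref{p:UV}, the terms of the series in Proposition~\ref{p:crit} satisfy
\begin{equation}\label{terms}
e^{U_k}\asymp k^{-1+\frac{1-\beta/\beta_c}{1-\beta}}e^{V_k^*},\qquad b_k^2e^{-U_k}\asymp k^{-1+\frac{1+\beta/\beta_c}{1-\beta}}e^{-V_k^*},
\end{equation}
with constants depending on the environment. Since $\sigma^2(k_0,k)\le C\log k$, Proposition~\ref{p:var} and the Borel--Cantelli lemma along $k=2^n$ give $V_k^*=o(\log k)$ a.s. This decides both series unless $\beta=\pm\beta_c$.

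In the critical cases we must consider $\sum k^{-1}e^{\pm V_k^*}$. These two series have the same law, and their sum diverges. So each diverges with probability at least $1/2$, and hence a.s. Proposition~\ref{p:crit} now gives (a).

(b) Here $\sigma(k_0,k)$ grows as a power of $k$. By \eqref{PZ} and Proposition~\ref{p:UV}, for each sign, with positive probability $\pm U_k\ge k^c$ for infinitely many $k$. So both series in Proposition~\ref{p:crit} diverge with positive probability, and hence a.s.
\end{proof}

\subsection{Sinai behaviour}

\begin{proof}[Proof of Theorem~\ref{t:sinai}]
Put $\sigma_n:=\sigma(k_0,n)\asymp x(n)^{\chi/2}$. By Propositions~\ref{p:var} and~\ref{p:UV}, $\|H_n\|_m\le C_m\sigma_n$ for every $m$.

Let $n$ be large and $1\le N\le(\log n)^2$. Choose $N$ intervals in $[n/2,n]$, of length comparable to $n/N$ and at mutual distance at least $n_1$. Applying \eqref{PZ} to each, and using independence and Proposition~\ref{p:UV}, we get
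\[
\bP\bigl(H_n\le c\,\sigma_n/\sqrt N\bigr)\le(1-c)^N .
\]
Taking $N$ fixed shows that $H_n/\sigma_n$ and its reciprocal are tight. Taking $N=\lfloor(\log n)^2\rfloor$, and $m$ large in the upper bound, shows that $\log H_n\sim\log\sigma_n$ a.s.

By Proposition~\ref{p:crit}(c), both statements hold with $\log T_n$ in place of $H_n$. Since $\overline X_t\asymp x(n)$ for $T_n\le t<T_{n+1}$ and large $n$, the theorem follows.
\end{proof}

\subsection{Stability and the Bessel limit}

\begin{proof}[Proof of Theorem~\ref{t:bessel}]
By Proposition~\ref{p:conv}, $V_k^*$ is bounded. Part (b) follows from \eqref{terms} and Proposition~\ref{p:crit}(b).

For (a), fix the environment, and let constants depend on it. Normalize $u$ so that $g'(k)\to1$, and hence $\hat u\sim s$. Let $G(v):=((1-\beta)v)^{2/(1-\beta)}$. As $s\to\infty$,
\[
G(s)\sim x^2,\qquad G'(s)\sim2xb,\qquad G''(s)=(2(1+\beta)+o(1))b^2,\qquad\alpha(s)=(\beta+o(1))b/x .
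\]
Let $t_n$ be the starting time of the $n$th visit on the original clock, and $\mathsf m_n$ the conditional mean of $t_{n+1}-t_n$. Let $\mathsf R_n$ be the value of $G(\hat u)$ at time $t_n$, set to $0$ below a fixed large level.

As the level $k$ of the visit tends to infinity, $\mathsf R_n\sim X_{t_n}^2$ and $\mathsf m_n\sim b_k^2$. Note that $1+\beta+\Lambda\beta=1+\beta/\beta_c$. So Lemma~\ref{l:mom} and Taylor's formula give, conditionally on the past,
\begin{equation}\label{besq}
\E[\mathsf R_{n+1}-\mathsf R_n]=(1+\beta/\beta_c+o(1))\,\mathsf m_n,\qquad\operatorname{Var}[\mathsf R_{n+1}-\mathsf R_n]=(4+o(1))\,\mathsf R_n\mathsf m_n .
\end{equation}

Fix $M$, and stop when $\mathsf R_n$ exceeds $M\lambda$. Until then the levels are at most $C\lambda^{(1-\beta)/2}$, and both $\mathsf m_n$ and $|\mathsf R_{n+1}-\mathsf R_n|$ are uniformly $o(\lambda)$. By \eqref{add} and \eqref{terms}, the mean number of visits to any fixed level is at most
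\[
C\sum_{k\le C\lambda^{(1-\beta)/2}}e^{U_k}=o(\lambda),
\]
because $1-\beta/\beta_c<2$. Hence the low levels, where \eqref{besq} is inaccurate, make no contribution in the limit.

Run $\mathsf R_n/\lambda$ on the predictable clock $\hat t_n/\lambda$, where $\hat t_n:=\sum_{i<n}\mathsf m_i$. Up to the exit from any bounded set, the jumps of this process and of its characteristics vanish. Its compensator is asymptotic to $(1+\beta/\beta_c)t$, and its predictable quadratic variation to four times its time integral. The limiting martingale problem is well posed. By the diffusion approximation theorem~\cite[Ch.~7, Thm~4.1]{EK}, the process converges to the squared Bessel process of dimension $1+\beta/\beta_c$ started at $0$.

Finally, $t_n-\hat t_n$ is a martingale whose conditional variances, before stopping, are at most $C(1+b_k^2)\mathsf m_n=o(\lambda)\mathsf m_n$. So the two clocks differ by $o(\lambda)$ in probability on time intervals of order $\lambda$. During a visit, $X$ varies by $O(1+b_k)=o(\sqrt\lambda)$. Taking square roots completes the proof.
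\end{proof}

\subsection{Concluding remarks}
At $\chi=0$ the variance of the potential grows logarithmically, and we have not identified a scaling limit. For $\chi>0$, a limit law for $X_t/(\log t)^{2/\chi}$ would need the asymptotics of this variance, and therefore some stationarity of the patches. Our duality uses the fact that the tilt is along the meridians. Random tilts with an angular component, which are possible when $d\ge2$, remain open.

\end{document}
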